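# Global classical solutions for the two-dimensional urban crime system without logistic damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the system
$$u_t=\Delta u-\chi\nabla\cdot(\tfrac uv\nabla v)-uv+\Psi,\qquad v_t=D\Delta v-v+uv+\Phi$$
on a flat two-dimensional torus, or in a rectangle with no-flux conditions. For $\chi=2$ this is the burglary model of Short et al. We prove that classical solutions are global for all $\chi>0$, all $D>0$ and all initial data. No damping, symmetry or smallness is needed. If $\inf_t\int\Phi>0$, all solutions eventually obey one common bound.

The main difficulty is that a very small aggregate might move faster than diffusion and collect again the mass it has lost. We exclude this by combining last exit times with an induction on scales.

## 1 Introduction

This paper is concerned with
$$\begin{cases}u_t=\Delta u-\chi\nabla\cdot(\frac uv\nabla v)-uv+\Psi,\\ v_t=D\Delta v-v+uv+\Phi,\end{cases}\tag{1.1}$$
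where $\chi,D>0$. It is a taxis system of the kind introduced by Keller and Segel [8], for which collapse in finite time is a familiar phenomenon in the plane. Short et al. [18] derived (1.1) with $\chi=2$ as a model of residential burglary. Here $u$ is the density of offenders, $v$ the attractiveness of a location and $uv$ the crime rate. Hot spots form when $D$ is small [2]. The basic question about the model is whether they can collapse.

Local solutions were constructed in [15]. Most of the global theory concerns $D=1$. Classical solutions are global in one dimension [16], for $\chi<2/n$ in $n$ dimensions [4], and for small data [1, 20]. For arbitrary $\chi$ in a disk there are radial renormalized solutions [21]. On the other hand, solutions can become arbitrarily large [5].

Further results require a modification of the system. With a logistic term $-\mu u^2$, Heihoff [7] constructed generalized solutions in the plane, and he obtained classical ones for $-\mu u^{2+\gamma}$. Le [11] and Li and Xiang [12] recently obtained classical solutions for $-\mu u^2$ with large $\mu$. Sufficiently strong nonlinear diffusion also prevents blow-up [17].

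**Main result.** Let $\Omega=\mathbb R^2/(L_1\mathbb Z\times L_2\mathbb Z)$. Assume that $\Phi,\Psi\ge0$ are bounded and Lipschitz continuous on $\Omega\times[0,\infty)$, and that
$$0\le u_0\in C^0(\Omega),\qquad 0<v_0\in W^{1,\infty}(\Omega).\tag{1.2}$$

**Theorem 1.1.** *For all $\chi>0$, $D>0$ and all initial data as in (1.2), the system (1.1) has a unique global classical solution. If $\inf_{t>0}\int_\Omega\Phi(\cdot,t)>0$, there is a constant $C$, independent of the initial data, such that*
$$\limsup_{t\to\infty}\big(\|u(\cdot,t)\|_{L^\infty}+\|v(\cdot,t)\|_{W^{1,\infty}}+\|1/v(\cdot,t)\|_{L^\infty}\big)\le C.$$

Even reflection gives the same result in rectangles with no-flux conditions. Curved boundaries are not treated here.

**Complications.** The only obvious bound is that for $\int(u+v)$, and it is invariant under the scaling of the system. No Lyapunov functional is known, and there is no $L^1$ bound for the flux $u\nabla\ln v$. So nothing evidently prevents an aggregate from crossing a distance $r$ in a time much shorter than $r^2$. In addition, $v$ may vary by arbitrarily large factors near an aggregate, and the resulting fronts transport mass.

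**Approach.** For suitable small $p,q$, the function $u^pv^q$ behaves like a supersolution of the heat equation. This observation is due to Lankeit and Winkler [10] for the logarithmic Keller–Segel system. It implies that mass which has once spread out leaves a *deposit* behind.

Sections 4 and 5 prove that a point where $u$ is large is always followed by a deposit. This is an $\varepsilon$-regularity statement in the spirit of [3]. If the deposit were tiny, the aggregate would have to leave at great speed. Either it departs for good, and then the deposits along its track survive and add up, or it returns at a large set of times, and then its tracks are large enough for a trace inequality. An iteration over scales combines the two cases.

The resulting lower bound deteriorates slowly with the oscillation of $\ln v$, and Section 6 removes this loss. In Section 7 we show that a large value of $u$ at time $T$ forces deposits at many different scales at that time, which the mass bound forbids. A similar summation over scales appears in Tao's work on the Navier–Stokes equations [19].

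## 2 Local solutions and two basic estimates

Standard arguments (cf. [7, 15]) give a unique maximal classical solution with $u\ge0$ and $v>0$. We have $v\ge e^{-t}\min v_0$ and $\frac d{dt}\int(u+v)\le\int(\Phi+\Psi)$. Hence the solution is global unless $\|u\|_{L^\infty}+\|\nabla\ln v\|_{L^\infty}$ becomes unbounded in finite time. Everything thus rests on the following estimate.

**Proposition 2.1.** *Let $M\ge1$ and $\tau_0\in(0,1]$. Let $(u,v)$ be a classical solution on $[T-\tau_0,T]$ with $v\ge1/M$, $\int_\Omega(u+v)\le M$ and $\|\Phi\|_{W^{1,\infty}},\|\Psi\|_{W^{1,\infty}}\le M$. Then*
$$\|u(\cdot,T)\|_{L^\infty}+\|\nabla\ln v(\cdot,T)\|_{L^\infty}^2\le C(\chi,D,\Omega,M,\tau_0).$$

We fix such a solution, extend it periodically to $\mathbb R^2$, and replace $v$ by $e^{t-T}v$. With $w=\ln v$ this gives
$$u_t=\Delta u-\chi\nabla\cdot(u\nabla w)-\kappa uv+\Psi,\qquad v_t=D\Delta v+(u+\phi)v,\tag{2.1}$$
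where $1\le\kappa(t)\le e$ and $0\le\phi\le M^2$.

Constants $c,C>0$ depend only on the quantities in Proposition 2.1 and on parameters named in the statement at hand. All radii are small. We write $z=(x,t)$ and $Q_r(z)=B_r(x)\times(t-r^2,t+r^2)$, and we use the parabolic distance. The mean of $v(\cdot,t)$ over $B_h(x)$ is denoted by $v_h(x,t)$.

We often change the unit of length, which leaves $\int u$ unchanged, and independently the unit of $v$. The rate $\kappa v$ and conditions such as $\int v\le\delta_0$ always refer to the original units. Cylinders lie in the time interval of Proposition 2.1.

As $v$ is a supersolution of the heat equation, with $C_1=2/D$ we have
$$v(y,t+s)\ge c\,h^2v_h(x,t)\,s^{-1}e^{-C_1|y-x|^2/s}\qquad(s\ge h^2/2).\tag{2.2}$$
Testing the second equation with a cutoff gives
$$\int_I\int_{B_r}uv\le C\sup_I\int_{B_{2r}}v\qquad(|I|\le Cr^2).\tag{2.3}$$

**Lemma 2.2.** *There are $a\ge1$ and $p>0$, with $q:=ap\le\frac1{20}$, having the following property. Let $\tilde u$ be $u$, or a nonnegative solution of $\tilde u_t=\Delta\tilde u-\chi\nabla\cdot(\tilde u\nabla w)-\kappa v\tilde u$. Put $f=\tilde u^pv^q$ and $\mathcal E=|\nabla\ln\tilde u|^2+|\nabla w|^2$. If $0<t_2-t_1\le Lr^2$, then*
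$$\sup_{[t_1,t_2]}\int_{B_{7r/8}}f+\int_{t_1}^{t_2}\!\!\int_{B_{7r/8}}f\mathcal E+r^{-2p}\int_{t_1}^{t_2}\Big(\int_{B_{7r/8}}\tilde uv^a\Big)^p\le C_L\int_{B_r}f(\cdot,t_2).\tag{2.4}$$
*Moreover, $(\sqrt f)_t\ge\nabla\cdot\mathbf F-Cv\sqrt f$ with $|\mathbf F|+|\nabla\sqrt f|\le C\sqrt{f\mathcal E}$.*

*Proof.* We may assume $\tilde u>0$. Let $\xi=\ln\tilde u+aw$ and $\mathbf b=\nabla\ln\tilde u+(aD-\chi)\nabla w$. Then
$$\xi_t\ge\nabla\cdot\mathbf b+\tfrac12|\nabla\ln\tilde u|^2+(aD-\tfrac{\chi^2}2)|\nabla w|^2-\kappa v.$$
For $\psi$ supported in $\bar B_r$, the embedding $W^{1,1}\hookrightarrow L^2$ applied to $\sqrt v\,\psi$ gives
$$\int v\psi^2\le C\int_{B_r}v\cdot\int\big(|\nabla\psi|^2+\psi^2|\nabla w|^2\big).\tag{2.5}$$
Use this with $\psi=\sqrt f\zeta$, where $\zeta=(1-|x|^2/r^2)_+^2$, and fix $a$ so large that the last term is absorbed. Since $f=e^{p\xi}$ and $|\nabla\sqrt f|^2\le Cp^2f\mathcal E$, we obtain
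$$\frac d{dt}\int f\zeta^2\ge p(\tfrac14-Cp)\int f\mathcal E\zeta^2-Cp\int f|\nabla\zeta|^2.$$
By Hardy's inequality, $\int f|\nabla\zeta|^2\le Cp^2\int f\mathcal E\zeta^2+Cr^{-2}\int f\zeta^2$. For small $p$, Gronwall's inequality now bounds the first two terms in (2.4). The third is bounded through $W^{1,2}\hookrightarrow L^{2/p}$. The last claim follows on multiplying the inequality for $\xi$ by $\frac p2\sqrt f$. ∎

In the opposite direction, Hölder's inequality gives
$$\int_{B_r(x)}f\le Cr^{2-2p}\,v_r(x,t)^q\Big(\int_{B_r(x)}\tilde u\Big)^p.\tag{2.6}$$
Unless stated otherwise, $f=u^pv^q$.

**Lemma 2.3.** *For $\alpha\in(0,1)$ there is $\varepsilon_0>0$ with the following property. If $\int_{B_r(x)}u\le\varepsilon_0$ and $v_r(x,\cdot)\le\lambda$ on $[t-r^2,t]$, then*
$$v\le C\lambda,\qquad r^2(u+|\nabla w|^2)\le C(\lambda/v)^\alpha\qquad\text{in }B_{r/2}(x)\times[t-r^2/4,t].$$

*Proof.* We use a point selection as in [14]. Let $r=\lambda=1$, let $d$ be the distance to the parabolic boundary, and put $\mathcal M=\max d^{2+2\alpha}v^\alpha(u+|\nabla w|^2)$. Since $|\nabla v^{\alpha/2}|^2\le v^\alpha|\nabla w|^2$, the bound on $\int v$ yields $d^2v\le C(1+\mathcal M)^{1/(1+\alpha)}$. It thus suffices to bound $\mathcal M$.

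Suppose that $\mathcal M\to\infty$ and $\sup_t\int u\to0$ along a sequence of solutions. At the maximum point, $d^2(u+|\nabla w|^2)\to\infty$. Rescale so that this point is $(0,0)$ and $u+|\nabla w|^2=v=1$ there. Then $v^\alpha(u+|\nabla w|^2)\le C$ on backward cylinders that exhaust $\mathbb R^2\times(-\infty,0]$.

So $v^{\alpha/2}$ is Lipschitz in $x$, and (2.2) gives $v(0,t)\le C(1+|t|)$. The source $uv\le Cv^{1-\alpha}$ is locally bounded and tends to $0$ in $L^1_{\rm loc}$. Along a subsequence, $v$ and $\nabla v$ therefore converge locally uniformly. The limit is a nonnegative ancient caloric function of polynomial growth, hence the constant $1$. Thus $\nabla w(0,0)\to0$, and local boundedness for subsolutions [9] gives $u(0,0)\to0$. This is a contradiction. ∎

## 3 Motion of mass away from the active set

Let $\vartheta\ge1$ in the original units, and let $\Sigma$ be a closed set outside of which $u\le\vartheta$. Its points are called *active*. We write $(x,t)\in\Sigma_h$ if $\bar B_h(x)\times\{t\}$ contains an active point. In Sections 3 and 4, all radii are at most $C\rho_0$, and $\int v\le\delta_0$ on the doubles of the balls considered. Here $\rho_0$ and $\delta_0$ are small.

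**Lemma 3.1.** *Let $W=B_r\times[0,s]$ and $\vartheta s\le1$. Suppose $v_h\le K$ on $W$ and $v_h\le\Lambda$ on $\Sigma_h\cap W$. Put $\bar v(t)=e^{tD\Delta}(v_h(\cdot,0)1_{B_r})$. Then*
$$\bar v\le v_h\le e^{C\vartheta s}\big(\bar v+\Lambda+CKe^{-cr^2/s}\big)\qquad\text{on }B_{r/2}\times(0,s].$$
*Moreover, $\Delta\ln\bar v\ge-1/(Dt)$, and for $N\ge1$ the function $\tilde v=\bar v+Ke^{-N}$ satisfies*
$$|\nabla\ln\tilde v|^2+|\partial_t\ln\tilde v|\le CN/t.\tag{3.1}$$

*Proof.* The function $v_h$ is a supersolution of the heat equation. Outside $\Sigma_h$ it satisfies $\partial_tv_h\le D\Delta v_h+C\vartheta v_h$. We use comparison, dominating the lateral values by the sum of the four functions $K\exp(\pm\xi x_i-\xi r/\sqrt2+D\xi^2t)$ with $\xi=cr/s$.

The remaining estimates are those of Li and Yau [13] and Hamilton [6] for the heat kernel. The first holds because $\ln\bar v+|x|^2/(4Dt)$ is convex. For (3.1), split the differentiated kernel at $|x-y|^2=CNt$. ∎

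**Lemma 3.2.** *There is $C_2$ such that the following holds for large $N$. Let $\vartheta s\le1$, $h\le\sqrt sN^{-3}$ and $W=B_{C_2\sqrt{Ns}}(x)\times[t-s/2,t]$. Suppose $v_h\le e^Nv_h(z)$ on $W$ and $v_h\le N^{-2}v_h(z)$ on $\Sigma_h\cap W$. Then at $z$,*
$$c\le\frac v{v_h}\le C,\quad|\nabla w|+|\nabla\ln v_h|\le C\sqrt{N/s},\quad\Delta w\ge-\frac{C(1+\sqrt{N\vartheta s})}s,\quad\kappa v\le\frac{C\delta_0}s.$$

*Proof.* Let $s=v_h(z)=1$ and $U=B_{N^{-1/2}}(x)\times[t-1/N,t]$. Lemma 3.1, started at time $t-\frac12$, shows that $v_h$ and $\bar v$ lie between positive constants on $U$. In particular $U$ contains no active point, and $u\le\vartheta$ there.

Interior estimates [9] give $v\le C$ and $|\nabla v|\le C\sqrt N$ on a smaller cylinder. Hence $|v-v_h|\le N^{-2}$ there. This proves the first two claims. The last follows since $\bar v$ is the heat evolution of a mass of at most $\delta_0$.

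Now restart Lemma 3.1 at time $t-\tau$, where $\tau=\min\{\frac12,(N\vartheta)^{-1/2}\}$. The new $\bar v$ satisfies $|v-\bar v|\le C(\vartheta\tau+N^{-2})$ on the smaller cylinder. Rescale $U$ to unit size. Then the drift and the killing rate in the equation for $u$ are bounded, so $(u+\phi)v$ has Hölder norm at most $C\vartheta/N$. Schauder estimates for $v-\bar v$ give, in the previous units,
$$\Delta w\ge\Delta\ln\bar v-CN(\vartheta\tau+N^{-2})\ge-C/\tau-CN\vartheta\tau-C.\qquad∎$$

A *particle* is a solution of $dX=\chi\nabla w(X,t)\,dt+\sqrt2\,d\mathsf b$, where $\mathsf b$ is a Brownian motion. A *population* is obtained by starting particles in a ball with density $u$, killing them at rate $\kappa v$, and possibly discarding them at a stopping time. Its density stays below $u$.

We call populations *disjoint* if each starts in a ball on which the earlier ones vanish at that time. By comparison, the sum of their densities stays below $u$.

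In the next lemma, space and time are measured from an arbitrary origin. The point is that particles can travel far only by increasing $w$.

**Lemma 3.3.** *There are $c_0,C_3>0$, and for $\delta\in(0,1)$ a number $\Theta=\Theta(\delta)$, such that the following holds for large $N$. Let $0<t_1<t_2$, $\ln(t_2/t_1)\le c_0\delta N$, $\vartheta t_2\le1$ and $h\le\sqrt{t_1}N^{-4}$. For $y\in\mathbb R^2$ put*
$$W=\{t_1/2\le t\le t_2,\ |x-y|\le C_3\sqrt{Nt}\}.$$
*Suppose $v_h\le\Lambda\le e^Nv_h(y,t_1)$ on $W$ and $v_h\le e^{-\delta N}v_h(y,t_1)$ on $\Sigma_h\cap W$. Then, except with probability $e^{-c_0\delta N}$, the particle starting at $(y,t_1)$ has the following properties.*

*(a) $|X_t-y|\le\frac14C_3\sqrt{Nt}$ on $[t_1,t_2]$, and $\int_{t_1}^{t_2}\kappa v(X_t,t)\,dt\le C\delta_0\ln(t_2/t_1)$.*

*(b) Suppose also that $t_3\ge t_1$, $|y|^2\le Nt_3$, and $v\ge\Lambda e^{-G-C_1|x|^2/t}$ on $W\cap\{t\ge t_3\}$. Then $|X_t|^2\le C(G+\delta N)t$ for $\Theta t_3\le t\le t_2$.*

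*The constants $C$ do not depend on $\delta$.*

*Proof.* Stop the particle when $|X_t-y|=\frac14C_3\sqrt{Nt}$ or $v_h(X_t,t)=e^{-\delta N/2}v_h(y,t_1)$. If $C_3$ is large, Lemma 3.2 applies until then, with $2N$ and $s=t$. As $w_t\ge D\Delta w$, Itô's formula gives
$$dw(X_t,t)\ge\big(\chi|\nabla w|^2-C(1+\sqrt{N\vartheta t})/t\big)dt+\sqrt2\,\nabla w\cdot d\mathsf b.$$
The error term has integral at most $\delta N/8$.

Put $A(s,t)=\int_s^t|\nabla w|^2$. We use the exponential martingale inequality and Gaussian bounds for $\mathsf b$. Except with the stated probability, for all $s=2^it_1$ and all $t\ge s$ up to the stopping time,
$$\tfrac\chi2A(s,t)\le w(X_t,t)-w(X_s,s)+\tfrac14\delta N,\qquad|X_t-X_s|\le\chi\sqrt{tA(s,t)}+\sqrt{\delta Nt}.$$
Taking $s=t_1$, we see that $w$ falls by at most $\delta N/4$, that $A\le CN$, and that $|X_t-y|\le C\sqrt{Nt}$ with $C$ independent of $C_3$. So the particle is never stopped, and (a) follows.

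For (b), consider $\lceil1/\delta\rceil$ consecutive dyadic time intervals after $t_3$, each with ratio of endpoints at least $1/\delta$. On one of them $A\le C\delta N$. At its right endpoint $s$ we have $|X_s|^2\le C\delta Ns$. Thus $w(X_s,s)\ge\ln\Lamb\!\!\;\Lambda^{0}\!-G-C\delta N$, that is, $w(X_s,s)\ge\ln\Lambda-G-C\delta N$. Hence $A(s,t)\le C(G+\delta N)$ for all later $t$, which gives (b). ∎

The next lemma says that mass can leave a disk quickly only through points where $u$ is large.

**Lemma 3.4.** *Let $\alpha\in(0,1)$, let $N$ be large, $b=C\sqrt Nh$ with $C$ large, and $r\ge2b$. On $B_{r+b}(x_0)\times[t-2h^2,t+2h^2]$, suppose that $v\ge\lambda$, that $v_{hN^{-4}}\le e^N\lambda$, and that $u\le h^{-2}$ wherever $|y-x_0|\ge r-b$. If $|x-x_0|\le r-b$, $u(x,t)\ge\vartheta$, $\vartheta h^2\le1$, and $\delta_0$ is small in terms of $\alpha$, then*
$$\int_{B_{r+b}(x_0)}u(\cdot,s)\ge c\,\vartheta h^2e^{-\alpha N}\qquad\text{for }t+h^2\le s\le t+2h^2.$$

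*Proof.* By Lemma 3.2, $|\nabla w|\le C\sqrt N/h$ and $\kappa v\le C\delta_0h^{-2}$ in the middle half of the annulus. So a particle starting in $B_r(x_0)$ stays in $B_{r+b/2}(x_0)$ until time $s$ with probability at least $\frac34$.

If $\int_{B_r(x_0)}u\ge\varepsilon_0$ at some time in $[t-h^2,s]$, we are done, since by (2.3) a mass of at most $C\delta_0$ is killed. Otherwise Lemma 2.3 gives $\kappa v\le C\delta_0h^{-2}$ and $|\nabla w|\le Ce^{\alpha N/2}/h$ inside as well. By local boundedness at scale $ce^{-\alpha N/2}h$, a mass $c\vartheta h^2e^{-\alpha N}$ lies near $x$ at some time in $[t-h^2/4,t]$. Half of it survives until time $s$. ∎

## 4 Cells and their deposits

Fix $\eta\in(0,\frac1{100})$. The constants
$$\eta_1,\ c_1,\ \delta_1,\ c_2,\ \gamma,\ 1/R_0,\ \delta_0,\ \rho_0,\ \varepsilon$$
are chosen in this order, each small in terms of $\eta$ and of the preceding ones.

**Definition 4.1.** A *cell* $S=(z,\rho,\lambda,R)$ consists of a point $z$, a radius $\rho\le\rho_0$, a *level* $\lambda>0$ and a *range* $R\ge R_0/2$. With $h=\rho R^{-10}$, we require:

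- (C1) $v\ge e^{-R}\lambda$ and $v_h\le\lambda$ on $Q_{16\rho}(z)$, and $\int_{B_{17\rho}(x)}v\le\delta_0$ at these times;
- (C2) $v_h(z)\ge e^{-\gamma R}\lambda$;
- (C3) $\bar Q_{Rh}(z)$ contains an active point.

The cell is *centered* if $z\in\Sigma_h$. Its *window* is the time interval of $Q_{16\rho}(z)$. Its *deposit* is
$$\mathcal D(S)=\lambda^{-a}\Big(\rho^{2p-2}\int_{B_{8\rho}(x)}f(\cdot,t+64\rho^2)\Big)^{1/p}.$$

By (2.6), the mass of $u$ in $B_{8\rho}(x)$ at time $t+64\rho^2$ is at least $c\,\mathcal D(S)$. Our first goal is the following bound.

**Proposition 4.2.** *Let $\Sigma=\{u\ge\vartheta\}$ and $1\le\vartheta\le\rho^{-2}$. Then every centered cell of radius $\rho$ satisfies $\mathcal D(S)\ge\varepsilon\,\vartheta\rho^2e^{-\eta R}$.*

We begin with the easy case.

**Lemma 4.3.** *In Proposition 4.2, if $u<\rho^{-2}$ on $\bar Q_{Rh}(z)$, then $\mathcal D(S)\ge\vartheta\rho^2e^{-\eta R/2}$.*

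*Proof.* By Lemma 3.4 with $N=2R$ and $\alpha=\eta/10$, a mass $c\vartheta h^2e^{-\eta R/5}$ lies in $B_{C\sqrt Rh}(x)$ at time $t+h^2$. Apply Lemma 3.3 with origin $z$, active set $\{u\ge\rho^{-2}\}$, $N=CR$, $\delta=\gamma$, $t_1=t_3=h^2$ and $t_2=2\Theta h^2$. By (C2) and (2.2) we may take $G=2\gamma R$. During a time interval of length $h^2$, half of the mass therefore lies where $v\ge e^{-C\gamma R}\lambda$. The third term in (2.4) gives the claim. ∎

Cells can be found near any active point.

**Lemma 4.4.** *Let $\delta\in(0,1)$, let $N$ be large, $Z\ge N^3$ and $P=Z^{5/\delta}$. Suppose $z\in\Sigma_h$, $\vartheta P^2h^2\le1$, and $v_h\le e^Nv_h(z)$ on $Q_{Ph}(z)$. Then there are $z'\in\Sigma_h$ with $v_h(z')\ge v_h(z)$ and $H\in[Zh,Ph/10]$ with the following property.*

*Put $\lambda'=e^{\delta N}v_h(z')$. Let $R'\ge R_0/2$ satisfy $R'^{10}\le Z$, $\delta N\le\gamma R'$, and $v\ge e^{-R'}\lambda'$ on $Q_{Ph}(z)$. Then $S'=(z',R'^{10}h,\lambda',R')$ is a centered cell lying in $Q_{Ph}(z)$, and*
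$$\int_{B_{4H}(x)}u(\cdot,t+H^2)\ge P^{-C}\mathcal D(S').\tag{4.1}$$

*Proof.* Let $\Lambda_j$ be the maximum of $v_h$ on $\Sigma_h\cap\bar Q_{Z^jh}(z)$. For some $1\le j\le\lceil3/\delta\rceil$ we have $\Lambda_{j+1}\le e^{\delta N/2}\Lambda_j$. Let $z'$ attain $\Lambda_j$.

Apply Lemma 3.1 in $B_{Z^{j+1}h}(x)$, starting at time $t-Z^{2j+3/2}h^2$. By (3.1), $\bar v+\Lambda_j$ varies by a bounded factor on $Q_{Z^{j+1/2}h}(z)$. Also $\bar v(z')\le\Lambda_j$. Hence $v_h\le C\Lambda_{j+1}\le\lambda'$ on that cylinder, which proves (C1). With $H=Z^{j+1/4}h$, (4.1) follows from (2.4) and (2.6). ∎

We call $S'$ the cell *attached* to $z$ at scale $h$. The next lemma shows that a front coming from an earlier source costs little, however much it raises $v$.

**Lemma 4.5.** *For $\delta\in(0,1)$ there are $C_\delta,c_\delta>0$ with the following property. Use Lemma 4.4 with a parameter at most $\delta$, with $Z$ a fixed power of $N$, and with $N$ large. In suitable units let*
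$$\sigma\le1,\qquad e^{-c_\delta N}\le h\le\sqrt\sigma/P^2,\qquad\vartheta C_\delta\le1,\qquad\mathcal R=B_{C_\delta\sqrt N}\times[\sigma/C_\delta,C_\delta].$$
*Suppose that $v_h\le1$ on $\mathcal R$, that $v\ge e^{-G-C_1|x|^2/t}$ for $1\le t\le C_\delta$ with some $G\le N$, and that $v_h\ge e^{-N}$ at some point of $\Sigma_h\cap(\bar B_{\sqrt N}\times[\sigma,1])$.*

*Then there is a point of $\Sigma_h$ whose attached cell $S'$ lies in $\mathcal R$ and has the following property, for any admissible range. The population started in $B_{8\rho'}(x')$ at time $t'+64\rho'^2$ has, at some time $s\in[1,C_\delta]$, mass at least $e^{-C\delta N}\mathcal D(S')$ in $\{|x|^2\le C(G+\delta N)s\}$.*

*Proof.* Let $\mathcal R_j=\bar B_{b_j\sqrt N}\times[\sigma/b_j,b_j]$. Here $1=b_0<b_1<\dots$ increase, depending on $\delta$, so fast that all sets used below lie in $\mathcal R_{j+1}$. Let $\Lambda_j$ be the maximum of $v_h$ on $\Sigma_h\cap\mathcal R_j$. For some $j\le\lceil1/\delta\rceil$ we have $\Lambda:=\Lambda_{j+1}\le e^{\delta N}\Lambda_j$. Attach $S'$ to a point attaining $\Lambda_j$.

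Put $s_1=4b_j^2/\delta$. Let $\tau$ be the first time after $t'+64\rho'^2$ at which $v_h(x',\tau)=e^{2\delta N}\Lambda$, or $\tau=s_1$ if this has not happened by then. Wherever $v_h\ge e^{\delta N}\Lambda$, Lemma 3.2 gives $|\nabla\ln v_h|\le C\sqrt{N/\tau}$ at time $\tau$. So $v_h\le e^{3\delta N}\Lambda$ on $B=B_{2\sqrt\tau}(x')$ at that time, and also $v_h\ge e^{\delta N}\Lambda$ there if $\tau<s_1$.

By (2.4) and (2.6), applied to the population, its mass in $B$ at time $\tau$ is at least $e^{-C\delta N}\mathcal D(S')$. If $\tau=s_1$, we are done. Otherwise apply Lemma 3.3 with $t_1=\tau$, $t_3=s_1$ and $t_2=\Theta s_1$. ∎

## 5 Construction of subcells with smaller deposit

In this section $\Sigma=\{u\ge\vartheta\}$, and $S$ is a cell with $\vartheta\rho^2\le1$. We use units in which $z=(0,0)$ and $\rho=\lambda=1$. Put
$$d(S)=\ln\mathcal D(S)+\eta R,\quad g=c_1R,\quad n_1=c_2R,\quad n_0=R_0^2,\quad Z=R^{50},\quad P=Z^{50/\gamma}.$$

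A *subcell* is a centered cell whose cylinder $Q_{16\rho'}(z')$ lies in $Q_3$. Its *depth* is $n=\ln(\rho/\rho')$. The cell $S$ is *flat* if $R\le R_0$. For $2n_1\le n_*\le R^4$, it is *$n_*$-small* if
$$\mathcal D(S)\le\vartheta\rho^2e^{-\eta R/2-10n_*/p}.$$
We write $h_*=e^{-n_*}$. We will show that a small cell has a subcell $S'$ with $d(S')\le d(S)$.

Cells are attached at scales $h\le e^{-n_1/2}$ using $\delta=\gamma/10$ in Lemma 4.4. Unless stated otherwise, $N=R'=R+3\ln(1/h)$. This is admissible because $e^{-R}\le v_h\le Ch^{-2}$. Then $R'\le R+4n$. Since $R_0$ is large, powers of $P$ are negligible compared with $e^{\eta_1n}$.

By (2.4), every subcell satisfies
$$\mathcal D(S')\le C\lambda'^{-a}\rho'^{-2/p}\mathcal D(S),\tag{5.1}$$
and every interval of length $s$ in $[-49,49]$ contains a time at which
$$\int_{B_7}uv^a\le Cs^{-1/p}\mathcal D(S).\tag{5.2}$$

When we move populations by Lemma 3.3, we discard particles as soon as they violate its conclusions. Suppose its region $W$ contains no active point. Then at time $s$ after the origin, no active point lies within distance $\sqrt s$ of a remaining particle during the preceding time $s/2$. This gives a rule that we use twice:

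**(D)** If $s\ge P^4h^2$, such a particle is not in the ball (4.1) of a cell attached at scale $h$.

**Lemma 5.1.** *Let $(x_0,t_0)\in Q_2$ be active. Let $h_*^2\le\sigma\le e^{-n_1}$, $Y\le\frac14$ and $P^4\sigma\le\tau\le Y^2/P^4$. Suppose there is no active point in $B_{2Y}(x_0)\times[t_0+\sigma,t_0+\tau]$.*

*Then there are disjoint populations whose total mass $\mathcal M$ in $B_{2Y}(x_0)$ satisfies one of the following bounds throughout $[t_0+\tau/2,t_0+\tau]$.*

*(a) $\mathcal M\ge\vartheta h_*^3e^{-\eta R/4}$.*

*(b) $\mathcal M\ge h^{1/50}\sum\mathcal D(S_i)$. Here the $S_i$ are at least $Y/(P^9h)$ cells, attached at a common scale $h\in[h_*,\sqrt\sigma]$ to active points with times in $[t_0-2\sigma,t_0+3\sigma]$. The populations start in their balls (4.1), and the windows are disjoint if $h>h_*$.*

*Proof.* Let $t(r)$ be the last time up to $t_0+\tau$ at which $\bar B_r(x_0)$ contains an active point, and let $z_r$ be such a point. For $r\in[0,Y]$, let $h(r)$ be the largest $h=2^kh_*\le\sqrt\tau$, $k\ge0$, with
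$$t(r+Ph)\ge t(r)+h^2.$$
Put $h(r)=0$ if there is none. Then $h(r)\le\sqrt\sigma$, and one value is taken on a set of measure at least $Y/P$.

Suppose this value is $h>0$. Choose radii in that set which are $Ph$ apart. Their times $t(r)$ are $h^2$ apart. Keeping every $P^6$-th of the points $z_r$, we get at least $Y/(P^9h)$ points with times $P^6h^2$ apart.

Suppose the value is $0$, and put $h=h_*$. Choose radii in the set which are $P^7h$ apart. For each, consider the annulus $r+\frac14Ph\le|x-x_0|\le r+\frac34Ph$ during $[t(r)-2h^2,t(r)+2h^2]$. If each annulus contains an active point, use these points. Otherwise Lemma 3.4 gives a mass $2\vartheta h^{5/2}e^{-\eta R/4}$ inside one of the annuli at time $t(r)+2h^2$.

In all cases, the definition of $h(r)$ shows that there is no active point within distance $\frac14P\sqrt s$ of a chosen point at a later time $s\ge4h^2$ after it, up to $t_0+\tau$. Attach cells, and start populations in the balls (4.1). By Lemma 3.3(a) with $N=R^6$, they stay in $B_{2Y}(x_0)$ and retain a fraction at least $h^{1/100}$ of their mass. The same argument applies to the mass from Lemma 3.4 and gives (a).

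The populations are disjoint. For points whose times differ by at least $P^6h^2$, this follows from (D). Any other two points are at least $P^6h$ apart in space, and Lemma 3.3(a) applies. ∎

We also need a version of this selection at a single time resolution.

**Lemma 5.2.** *Let $\mathcal K$ be compact, contain $(x_0,t_0)$, and lie in $\{t\ge t_0\}$. Let $h_*^2\le\sigma\le Y^2\le1$. Then there are $\ell\in[\sqrt\sigma/2,Y]$ and at least $Y/(P^{14}\ell)$ points $z_i\in\mathcal K$ with $|x_i-x_0|\le Y$ and with times $P^{12}\sigma$ apart. If $\ell\ge\sqrt\sigma$, then $\mathcal K$ does not meet $B_\ell(x_i)\times[t_i+\sigma,\infty)$.*

*Proof.* Let $t(r)$ be the last time of a point of $\mathcal K$ in $\bar B_r(x_0)$. Let $\ell(r)$ be the largest $\ell=2^k\sqrt\sigma\le Y$, $k\ge0$, with $t(r+\ell)<t(r)+\sigma$, or $\sqrt\sigma/2$ if there is none. One value $\ell$ is taken on a subset of $[0,Y]$ of measure at least $Y/P$. Radii in this subset that are $2\ell$ apart have times $\sigma$ apart. Keep every $P^{12}$-th of the corresponding points. ∎

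For flat cells we now obtain many subcells at a bounded cost. Put $C_0=20/p$.

**Lemma 5.3.** *Let $S$ be flat and $n_*$-small, with $n_*=R_0^3$. Then it has at least $e^{(1-\eta_1)n}$ subcells of a common depth $n\in[n_0,n_*]$, with*
$$R'\le R+4n,\qquad d(S')\le d(S)+C_0n_0-n/2.$$
*Their windows are disjoint if $n\le n_*/2$.*

*Proof.* Let $(x_0,t_0)$ be the active point from (C3), and put $\sigma=e^{-4n_0}$. Suppose first that every subinterval of $[t_0,t_0+1]$ of length $P^5\sigma$ contains the time of an active point in $\bar B_1(x_0)$. Attach cells at scale $\sqrt\sigma$ to such points in every third interval. Then (5.1) gives the claim.

Otherwise let $t_e$ be the end of an interval without such points. Apply Lemma 5.2 with $Y=\frac12$ to the active points in $\bar B_1(x_0)\times[t_0,t_e]$. If $\ell<P^{10}\sqrt\sigma$, we conclude as before.

If $\ell\ge P^{10}\sqrt\sigma$, apply Lemma 5.1 at each $z_i$, with $Y=\ell/2$ and $\tau=P^4\sigma$. By (5.2), $\mathcal M\le Ce^{aR}\sigma^{-1/p}\mathcal D(S)$ at a suitable time. Smallness thus excludes alternative (a). In alternative (b) there are at least $\sqrt\sigma/h$ cells, so half of them satisfy
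$$\mathcal D(S')\le h^{49/50}e^{(4/p+3)n_0}\mathcal D(S).$$
Finally, retain the scale $h$ that occurs for the largest number of indices $i$. ∎

For cells that are not flat there is no cost at all.

**Lemma 5.4.** *Let $R>R_0$, and let $S$ be $n_*$-small. Then one of the following holds.*

*(i) There is a subcell of depth in $[n_1/2,2n_1]$ with $R/2\le R'\le R-g/2$ and $d(S')\le d(S)-\eta g/4$.*

*(ii) There are at least $e^{(1-\eta_1)n}$ subcells of a common depth $n\in[n_1/2,n_*]$, with $R'\le R+4n$ and $d(S')\le d(S)-n/2$. Their windows are disjoint if $n\le n_*/2$.*

*Proof.* Put $h=e^{-n_1}$ and
$$\mathcal H=\{z'\in\Sigma_h\cap\bar Q_{R^{-2}}:\ v_h(z')\ge e^{-g}\}.$$

*Step 1: $\mathcal H$ contains a point $z_0\in Q_{R^{-7}}$.* If not, apply Lemma 3.1 in $B_{R^{-7}}$, starting at time $-R^{-16}$. By (3.1), $\bar v+e^{-g}$ varies by a bounded factor on $\bar Q_{2R^{-9}}$. By (C2), we then have $\bar v\ge ce^{-\gamma R}$ there. So the point in (C3) belongs to $\mathcal H$, a contradiction.

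*Step 2: returns.* Let $C_5$ and then $C_6$ be large constants independent of $c_1$. Suppose that for some $z'\in\mathcal H$ there is an active point $z''$ with
$$h^2\le t''-t'\le2R^{-4},\qquad|x''-x'|^2\le C_6g\,(t''-t').\tag{5.3}$$
By (2.2), $v\ge e^{-Cg}$ on $Q_{h/2}(z'')$. Attach a cell to $z''$ at scale $h/P^2$. As $c_1$ is small, it may be given range $R/2$, and (5.1) gives $\mathcal D(S')\le e^{Cg}\mathcal D(S)\le e^{\eta R/4}\mathcal D(S)$. This is (i). From now on we assume that (5.3) never occurs.

*Step 3: transport.* Let $z'\in\mathcal H\cap Q_{R^{-3}}$. Consider particles which, at a time $s\in[4h^2,R^{-5}/2]$ after $t'$, satisfy $|X-x'|^2\le C_5gs$. We have $v\ge e^{-2g-C_1|x-x'|^2/s}$ at these and later times, and $v_{h'}\le e^g$ for $h'\ge h/P$. So Lemma 3.3(a), with $N=Cg$, carries them up to time $R^{-5}$.

Then apply Lemma 3.3(b) with origin $(0,0)$, averaging scale $R^{-10}$, $\delta=\gamma$ and $G=2\gamma R$. It shows that during $[R^{-4}/4,R^{-4}/2]$ they lie where $v\ge e^{-C\gamma R}$. Step 2 guarantees that no active point interferes in either application. By (5.2), any disjoint populations treated in this way have a total initial mass of at most
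$$e^{n_1/20}\mathcal D(S).\tag{5.4}$$

*Step 4: last exits.* Apply Lemma 5.2 to $\mathcal H\cap\{t\ge t_0\}$, with $\sigma=h^2$ and $Y=R^{-3}/2$. By Step 2, the points $z_i$ lie in $Q_{R^{-3}}$.

If $\ell<P^{10}h$, attach cells to the $z_i$ at scale $h$. Their populations are disjoint by (D), so $\sum\mathcal D(S_i)\le e^{n_1/10}\mathcal D(S)$.

Now let $\ell\ge P^{10}h$, and consider the sets
$$V_i=B_{\ell/P}(x_i)\times[t_i+P^4h^2,\,t_i+\ell^2/P^2].$$

Suppose some $V_i$ contains an active point. Apply Lemma 4.5 with origin $z_i$, unit of length $\ell/P$, $N=2R$, $G=2g$ and $\delta=\delta_1$, normalizing $v$ by the supremum of $v_h$. Its region $\mathcal R$ contains no point of $\mathcal H$. The resulting cell therefore has level at most $e^{-g/2}$ and may be given range $R-g/2$. Its population arrives at positions allowed in Step 3, so
$$\mathcal D(S')\le e^{C\delta_1R+n_1/20}\mathcal D(S)\le e^{\eta g/4}\mathcal D(S).$$
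This is (i).

Otherwise, apply Lemma 5.1 at an active point within distance $h$ of each $x_i$, with $\sigma=P^4h^2$, $Y=\ell/P^2$ and $\tau=P^8h^2$. Within $V_i$, Lemma 3.3(b) with $N=2R$, $G=2g$, $\delta=c_1$ and $t_3=Y^2$ brings the populations to positions allowed in Step 3. By (5.4) and smallness, alternative (a) is impossible. Populations belonging to different $i$ are disjoint by (D). We retain the most frequent scale.

In both remaining cases we have at least $P^{-C}e^n$ cells of a common depth $n\ge n_1/2$, with $\sum\mathcal D(S_i)\le e^{n/4}\mathcal D(S)$. Half of them satisfy $\mathcal D(S_i)\le P^Ce^{-3n/4}\mathcal D(S)$, which gives (ii). ∎

The cost in Lemma 5.3 is too large for that lemma to be iterated directly. The remedy is that many active times produce a large set of active points.

**Lemma 5.5.** *Let $S$ be flat and $n_*$-small, with $n_*=R_0^3$. Let $e^{-n_*/2}\le h\le e^{-n_0}$ and $1-p/4\le\beta\le1$. Let $z_i\in Q_{5/2}$ be active points with times $h^2$ apart. Suppose they carry probability weights $\pi_i$ with*
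$$\sum_{t_i\in I}\pi_i\le\Lambda|I|^{\beta/2}\qquad\text{for all intervals }I\text{ with }|I|\ge h^2.$$
*Then for a set of indices of weight at least $\frac12$, there are subcells $S_i$ within distance $2/n_0$ of $z_i$, attached at scale $h/P^2$ and with disjoint windows, such that*
$$\mathcal D(S_i)\le P^Ce^{aR}\Lambda^{1/p}h^{7/4}\,\mathcal D(S).$$

*Proof.* For each $i$ and each radius $r$ in an $h$-net of $[\frac1{2n_0},\frac1{n_0}]$, there is an active point within distance $h/4$ of $\partial B_r(x_i)\times\{t_i\}$. Otherwise Lemma 3.4, at scale $h/P$, would contradict (5.2) and smallness. Distribute the weight $\pi_i$ equally among these points. The resulting measure $\mu$ satisfies
$$\mu(Q_r(z'))\le Cn_0\Lambda r^{1+\beta}\qquad(r\ge h).$$

Fix a smooth probability density $\zeta$ supported in $B_1$. For $z'\in\operatorname{supp}\mu$ put
$$I(s)=\int\sqrt f(y,t'+s)\,s^{-1}\zeta\big((y-x')/\sqrt s\big)\,dy.$$
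The time derivative of the test function is a divergence. So the last assertion of Lemma 2.2 gives
$$I'(s)\ge-Cs^{-3/2}\int_{B_{\sqrt s}(x')}\sqrt{f\mathcal E}-Cs^{-1}\int_{B_1(x')}v\sqrt f,$$
where the factor $v$ in the last term is the killing rate. By (2.5) and (2.4), that term contributes at most $Ch^{-2}\delta_0\mathcal D(S)^{p/2}\le\mathcal D(S)^{p/2}$ over $[h^2,1]$.

We integrate up to $s=1$ and use Poincaré's inequality. For a suitable $s\in[h^2,2h^2]$ we get
$$\Big(h^{-2}\int_{B_h(x')}f(\cdot,t'+s)\Big)^{1/2}\le C\mathcal D(S)^{p/2}+C\sum_r\Big(r^{-2}\iint_{Q_{2r}(z')}f\mathcal E\Big)^{1/2},$$
where $r$ runs through the dyadic numbers in $[h,1]$.

By Fubini's theorem and (2.4), the $\mu$-mean of the right side is at most $C(n_0\Lambda h^{\beta-1}\mathcal D(S)^p)^{1/2}\ln(1/h)$. So, for indices of weight at least $\frac12$, some $z'$ obeys twice this bound. Attach a cell there, and use (2.4) together with $\lambda'\ge e^{-R}$. ∎

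We now lower the cost of Lemma 5.3 step by step, in the manner of a density increment argument. Let $n_*=R_0^3$. For a flat cell $S$, a *$(\beta,\omega,A)$-family* is a finite set of subcells $S_i$, of depths $n_i\ge n_0$, such that:

- those with $n_i\le n_*/2$ are flat and have disjoint windows;
- $\sum e^{-\beta n_i}\ge1$;
- $d(S_i)-d(S)+n_i/2\le\min\{\omega n_i,A\}$.

Put $\Gamma=3/p$ and $\omega_j=C_0(1-\frac1{2\Gamma+2})^j$. Let $J$ be the first index with $\omega_J\le\frac12$. It depends only on $p$. We require $\eta_1\le p/(24(J+1))$ and put $\beta_j=1-6\eta_1(j+1)$.

**Lemma 5.6.** *For $0\le j\le J$ there are $A_j\le Cn_0$ and $K_j$ such that every flat cell with $\mathcal D(S)\le e^{-K_j}\vartheta\rho^2$ has a $(\beta_j,\omega_j,A_j)$-family with depths at most $K_j$.*

*Proof.* All depths and all increments of $d$ below are bounded in terms of $R_0$. So every cell we meet is as small as required, provided $K_j$ is large. The families built at step $j$ lie in $Q_{2+2j/n_0}$.

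*Completion.* Given some subcells, replace each one that is not flat and has depth at most $n_*/2$ by the output of Lemma 5.4. Repeat until none is left. Since $c_2$ is small compared with $\eta c_1$ and $\eta_1c_1$, this has two properties, with all depths measured from $S$:

- it never increases $d(S')+n/2$;
- for $0<\beta\le1-5\eta_1$, it never decreases $\sum e^{-\beta n-\eta_1(R'-R)}$.

In the end $R'-R\ge-R_0/2$. The corresponding factor $e^{\eta_1R_0}$ is absorbed on lowering $\beta$ by $\eta_1$, since $n\ge n_0$. Completing the output of Lemma 5.3 thus proves the case $j=0$, with $A_0=C_0n_0$.

*Induction step.* Put $L=\max\{2A_j/\omega_j,n_0\}$. Starting from $S$, repeatedly replace cells by their $(\beta_j,\omega_j,A_j)$-families. Stop a branch at the first step of depth at least $L$, and call the resulting cell *long*. If this has not happened earlier, stop once the total depth reaches $\Gamma L$, and call the resulting cell *short*.

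Distribute a unit weight down this tree, giving a child of relative depth $n$ a fraction at most $e^{-\beta_jn}$ of the weight of its parent. Then either the long cells or the short cells have weight at least $\frac12$.

Suppose it is the long cells. Let such a cell have total depth $n$, with last step $n'\ge L$. Then $n'\ge n/(\Gamma+1)$, and
$$d(S')-d(S)+n/2\le\omega_j(n-n')+A_j\le\omega_j(n-n'/2)\le\omega_{j+1}n.$$
The left side is also at most $A_{j+1}:=\omega_j\Gamma L+A_j$. Finally, $\sum e^{-\beta_jn}\ge\frac12$, so $\sum e^{-\beta_{j+1}n}\ge1$.

Suppose it is the short cells. Keep those with radius in a dyadic interval $[h,2h)$ of weight at least $1/(CL)$, and normalize the weights. There are at least $h^{-\beta_j}/(CL)$ such cells, and $\ln(1/h)\ge\Gamma L$.

For $r\ge h$, each of them has a first ancestor of radius at most $2r$. These ancestors have radii at least $re^{-L}$, disjoint windows, and weights at most $Cr^{\beta_j}$. At most $Ce^{2L}$ of their windows meet an interval of length $r^2$. So Lemma 5.5 applies with $\Lambda=e^{3L}$ to active points at the times of our cells.

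It yields at least $P^{-C}e^{\beta_jn}$ subcells of a common depth $n\ge\Gamma L$. They satisfy $R'\le R+4n$ and
$$d(S')\le d(S)+3L/p-\tfrac74n+4\eta n+aR+C\ln P\le d(S)-n/2.$$
Their completion is a $(\beta_{j+1},\omega_{j+1},A_{j+1})$-family. ∎

*Proof of Proposition 4.2.* Call a cell *hot* if (C3) holds with $\vartheta=\rho^{-2}$. By Lemma 4.3, it suffices to show that $d(S)>\ln\varepsilon$ for hot cells. Suppose $d(S)\le\ln\varepsilon$, and put $\vartheta=\rho^{-2}$.

If $R>R_0$, then $S$ is $2n_1$-small. Lemma 5.4 gives a subcell with $d(S')\le d(S)$, depth $n\le2n_1$ and $R'\ge R/2$. If $S$ is flat, Lemma 5.6 with $j=J$ gives a subcell with $d(S')\le d(S)$ and $n\le K_J$.

If $S'$ were not hot, Lemma 4.3 would give $d(S')\ge\eta R'/2-2n>\ln\varepsilon$ in either case. So $S'$ is hot and $d(S')\le\ln\varepsilon$. Repeating this, we find points with $u\ge\rho'^{-2}$ for arbitrarily small $\rho'$ in a fixed compact set. This is impossible for a classical solution. ∎

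**Corollary 5.7.** *Let $\rho\le\rho_0$ and $1\le\vartheta\le\rho^{-2}$. Suppose that $u(z)\ge\vartheta$, and that during the time interval of $Q_{16\rho}(z)$ we have $v\ge\lambda$ on $B_{16\rho}(x)$ and $\int_{B_{17\rho}(x)}v\le\min\{K\lambda\rho^2,\delta_0\}$. Then*
$$\int_{B_{8\rho}(x)}f(\cdot,t+64\rho^2)\ge c(K)\,\vartheta^p\lambda^q\rho^2.$$

*Proof.* For $R$ large in terms of $K$, $(z,\rho,CKR^{20}\lambda,R)$ is a centered cell. ∎

## 6 A bound for the deposit that does not depend on the range

Corollary 5.7 needs a lower bound for $v$ at earlier times. We now remove this requirement. We follow a deposit from the scale at which $v$ was produced. Whenever an aggregate comes close enough to endanger it, that aggregate leaves a new deposit which outweighs the loss.

**Proposition 6.1.** *For $K\ge1$ there is $c_K>0$ with the following property. Suppose $\rho\le c_K$, $\lambda\rho^2\le c_K$, and*
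$$\iint_{Q_\rho(z)}uv\ge\lambda\rho^2,\qquad\int_{B_{8\rho}(x)}v(\cdot,s)\le K\lambda\rho^2\quad\text{for }|s-t|\le64\rho^2.$$
*Then $\int_{B_{8\rho}(x)}f(\cdot,t+64\rho^2)\ge c_K\lambda^q\rho^{2-2p}$.*

*Proof.* Let $\rho=\lambda=1$. Let $\nu$ be the measure $uv\,dx\,dt$ on $Q_7(z)$, whose total mass is at most $CK$. Constants may depend on $K$, except for $\Theta,C_4,c_4,\delta,\eta$ below.

*Step 1: a doubling point.* Put $r_k=2^{-k}/100$, and choose $z_0\in Q_1(z)$ with $\nu(Q_{r_0}(z_0))\ge c$. With $A$ large, let $z_{k+1}$ maximize
$$z'\mapsto\nu(\bar Q_{r_{k+1}}(z'))\,e^{-A\operatorname{dist}(z',z_k)/r_k},$$
and put $\nu_k=\nu(\bar Q_{r_k}(z_k))$. By covering, the maximum is at least $c'e^{-A}\nu_k$ with $c'$ absolute.

Maximality at the previous step gives $\nu(\bar Q_{r_k}(z'))\le\nu_ke^{A\operatorname{dist}(z',z_k)/2r_k}$ for $k\ge1$. For $k=0$ we use the bound on the total mass instead. Hence $\operatorname{dist}(z_{k+1},z_k)\le3r_k$ and $\nu_{k+1}\ge c\nu_k$.

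Take $\lim z_k$ as the origin, and write $\nu(r)=\nu(Q_r)$. Then for $0<r,t\le1$,
$$\nu(1)\ge c,\qquad\nu(2r)\le C\nu(r),\qquad v(x,t)\ge c\,\nu(\sqrt t)\,t^{-1}e^{-C_1|x|^2/t}.\tag{6.1}$$
The last bound follows from Duhamel's formula.

*Step 2: the initial scale.* Let $V(r)=\sup_{|t|\le r^2}\int_{B_r}v$. For a large $K_1$, let $r_*\le1$ be the largest dyadic number with $V(r_*)>K_1\nu(r_*)$. It exists because the solution is classical. At larger dyadic scales,
$$V(r)\le K_1\nu(r).\tag{6.2}$$

Apply Duhamel's formula, with a cutoff at radius $Jr_*$, from time $-2r_*^2$. Using (6.1) and (6.2) we get
$$V(r_*)\le C\int_{B_{Jr_*}}v(\cdot,-2r_*^2)+C\nu(r_*)+CK_1J^Ce^{-cJ^2}\nu(r_*).$$
Choose $J$ and then $K_1$ large. This also ensures $Jr_*\le1$. The first term is then at least $\nu(r_*)$, so $v\ge c\,\nu(r_*)r_*^{-2}$ on $Q_{r_*}$.

Moreover, $u\ge cr_*^{-2}$ somewhere in $Q_{r_*/2}$. By Corollary 5.7, (2.4) and (2.6), for any fixed $L$,
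$$\int_{B_{4\sqrt t}}u(\cdot,t)\ge c_L\qquad(r_*^2\le t\le\min\{Lr_*^2,\tfrac1{16}\}).\tag{6.3}$$

*Step 3: transport.* For $t>0$ let $\Sigma=\{tu\ge\vartheta_0\}$. Here $\vartheta_0$ is so small that the conditions on $\vartheta$ in Lemmas 3.3 and 4.5 hold below. Let $N_*$ be large, let $t_0$ be small in terms of $N_*$, and put $t_k=\Theta^{-k}t_0$.

By (6.1) and (6.2), those lemmas can be used with $G=O(\ln N)$ near time $t_k$, provided $t_k\ge r_*^2$ and $N_*/4\le N\le C(N_*+k)$. Lemma 3.3, with a fixed small parameter, thus gives $\Theta,C_4,c_4$ with the following property.

Suppose $\Sigma$ does not meet $B_{C_4\sqrt{Nt_k}}\times[t_{k+2}/2,2t_k]$, and a particle has $|X_s|^2\le Ns$ at some $s\in[t_{k+2},t_{k+1}]$. Then, except with probability $e^{-c_4N}$, it stays in $B_{C_4\sqrt{Nt_k}/2}$ up to time $t_k$, and $|X_{t_k}|^2\le Nt_k/2$.

Let $N_k$ be the supremum of all $N$ for which $\Sigma$ avoids that cylinder. Put
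$$\tilde N_{-1}=N_*,\qquad\tilde N_k=\min\{N_k,\tilde N_{k-1}+1\}.$$
Let $k_1$ be the first $k$ for which one of the following holds:
$$t_k\le r_*^2,\qquad\tilde N_k\le N_*/2,\qquad\sum_{i\le k}e^{-c_4\tilde N_i}>\tfrac12.$$
The steps $k<k_1$ can be concatenated, with $N=\tilde N_k$. Their total probability of failure is at most $\frac12$.

*Step 4: supplying mass.* In the first case we use (6.3). In the second case, $\Sigma$ has a point at a time comparable to $t_{k_1}$ and at distance at most $C\sqrt{t_{k_1}}$. By (6.1), (6.2) and Corollary 5.7, it leaves a deposit of size at least $c$.

In both cases, (2.4) and (2.6) give a mass $c$ in $B_{4\sqrt{t_k}}$ at time $t_k$, for some $k$ with $k_1-C\le k<k_1$. This mass enters Step 3. If $k_1\le C$, then (2.4) proves the proposition directly.

In the third case, each $\tilde N_i$ equals either $N_*+i+1$ or $N_j+i-j$ for some $j\le i$ with $\tilde N_j=N_j$. Hence
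$$\sum_je^{-c_4N_j}\ge c,$$
where $j$ runs over the indices $j\le k_1$ with $\tilde N_j=N_j$. This remains true if we omit boundedly many small $j$ and keep only one residue class modulo a fixed large integer.

For each such $j$, apply Lemma 4.5 with unit of length $\sqrt{2t_j}$, $\sigma=1/(4\Theta^2)$, $h=\sqrt\sigma/P^2$ and $N=CN_j$. By (6.1), the cell may be given a range $R=C'_\delta N_j$, with $C'_\delta$ independent of $\eta$. Choose $\delta$ and then $\eta$ small. By Proposition 4.2, a population of mass at least
$$e^{-C\delta N_j}\,\varepsilon\,N_j^{-C}e^{-\eta C'_\delta N_j}\ge e^{-c_4N_j}$$
arrives in $\{|x|^2\le\frac12N_js\}$ at a time $s\in[2t_j,2C_\delta t_j]$. It can then enter Step 3.

These populations are disjoint. Indeed, each starts next to a point of $\Sigma$, while the earlier ones are by then confined to the balls $B_{C_4\sqrt{\tilde N_kt_k}/2}$.

In all cases, particles of total mass $c$ follow admissible paths up to time $t_0$. By (2.3), the mass killed on the way is at most $Cc_K$, which is negligible. During $[t_1,t_0]$ they lie where $v\ge c$, by (6.1). Now (2.4) completes the proof. ∎

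## 7 Proof of Theorem 1.1

*Proof of Proposition 2.1.* Put $U(t)=\|u(\cdot,t)\|_{L^\infty}+\|\nabla w(\cdot,t)\|^2_{L^\infty}$. Duhamel's formula for $u$ and $\nabla w$ gives a small $\delta_2>0$ with the following property. If $T-t\le\delta_2$ and $(T-t)U(t)\le2\delta_2$, then $U(T)\le C/(T-t)$.

Call $(x,t)$ *irregular* if $T-t\le\delta_2$ and $(T-t)(u+|\nabla w|^2)\ge\delta_2$ there. Then irregular points exist at every time with $C/U(T)\le T-t\le\delta_2$.

We claim the following. For every small $r_0$ with $r_0^2\ge C/U(T)$, there is $r\in[cr_0^3,Cr_0^{1/5}]$ such that
$$\big|\{x\in\Omega:(u+v)(x,T)\ge cr^{-2}\}\big|\ge cr^2.\tag{7.1}$$
If $U(T)$ is large, this gives many radii $r$, any two of which differ by a factor of at least $2$. By the layer cake formula, each contributes a fixed amount to $\int_\Omega(u+v)(\cdot,T)\le M$. So the claim bounds $U(T)$.

*Step 1: selection.* Among all irregular points, with $r=\sqrt{T-t}$, maximize
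$$\ln v_r(x,t)-\tfrac12\ln_+(r/r_0)-3\ln_+(r_0/r).$$
Since $c\le v_r\le Cr^{-2}$, the maximizer has $r\in[cr_0^3,Cr_0^{1/5}]$. Put $\lambda=v_r(x,t)$. If $\lambda r^2$ is not small, then (7.1) follows from (2.2). So we assume that it is.

Choose units in which $r=\lambda=1$ and the point is $(0,-1)$, so that $T$ becomes $0$. By maximality, irregular points at time $-s^2$ satisfy $v_s\le\max\{s^{1/2},s^{-3}\}$.

Let $s\ge2$. At time $-s^2$, a ball of radius $s/2$ either contains an irregular point or has $|\nabla w|\le1/s$. Also $v_s(0,-s^2)\le C$ by (2.2). Chaining such balls gives
$$v_s(y,-s^2)\le Cs^{1/2}e^{C|y|/s}.\tag{7.2}$$

For later times, let $h\le1$ and consider $v_h$ on $[-4,-4h^2]$. Near irregular points it is at most $Ch^{-3}$. Elsewhere it satisfies $\partial_tv_h\le D\Delta v_h+(\delta_2/|t|+1)v_h$. Comparison gives $v_h\le Ch^{-4}e^{C|y|}$. So
$$\int_{B_1(y)}v(\cdot,t)\le C|t|^{-2}e^{C|y|}\qquad(-4\le t<0).\tag{7.3}$$

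*Step 2: a source.* There are $L,\mu>0$ such that, if $r$ and $\lambda r^2$ are small enough,
$$\int_{-L^2}^{-3/4}\int_{B_L}uv\ge\mu.$$
Suppose not, and pass to the limit along a sequence of counterexamples. By (7.2) and (7.3), $v$ converges in $L^1_{\rm loc}$, locally uniformly for $t<-\frac34$, to an ancient caloric function. By (7.2) and the gradient estimate, this function is constant, and hence equal to $1$.

So $v\ge\frac12$ on compact sets, and $u\to0$ in $L^1_{\rm loc}$. By (2.4) and Corollary 5.7, $u\to0$ locally uniformly. Then $\nabla w(0,-1)\to0$ as well, which contradicts irregularity.

Apply Proposition 6.1 in a cylinder of radius $\frac1{32}$ that carries a fixed part of this source. Together with (2.4), it gives
$$\int_{B_{2L}}f(\cdot,0)\ge c.\tag{7.4}$$

*Step 3: integrability of $v$ at the final time.* By (2.2), $v\ge c$ on $B_{2L+3}\times[-\frac12,0]$. For dyadic $\theta\le\frac12$, let
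$$E_\theta=\{u\ge\theta^{-9/10}\}\cap\big(B_{2L+1}\times[-\theta,-\theta/2]\big).$$
We claim that the spatial projection of $E_\theta$ is covered by $C\theta^{-1/5}$ balls of radius $\sqrt\theta$.

Take $\vartheta=\theta^{-9/10}$. To any point of $E_\theta$, Lemma 4.4 attaches a cell of range $R=C\ln(1/\theta)$ at scale $\sqrt\theta R^{-C}$, unless the condition $\int v\le\delta_0$ fails. Fix $\eta$ small, and apply Proposition 4.2, (2.4) and (2.6). If that condition fails, use (2.2) instead.

In either case, for small $\theta$, a mass at least $\theta^{1/8}$ of $u+v$ lies within distance $\sqrt\theta/4$ of the point. Here $u$ and $v$ are taken in the original units. This holds during a time interval of length $\theta R^{-C}$ contained in $[-2\theta,0]$. Since the total mass is at most $M$, the claim follows.

Outside the sets $E_\theta$, the potential in the equation for $v$ is at most $C|t|^{-9/10}$ over $B_{2L+1}$. This is integrable in time. By (2.3) and (7.3), the source in each $E_\theta$ has mass at most $C\theta^{-2}$.

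Duhamel's formula therefore bounds $v(\cdot,0)$ on $B_{2L}$ by a constant plus, for each $\theta$, a sum of $C\theta^{-1/5}$ Gaussians of height $C\theta^{-3}$ and width $C\sqrt\theta$. The sources outside $B_{2L+1}$ contribute to the constant, by (7.3). As $2q\le\frac1{10}$,
$$\int_{B_{2L}}v(\cdot,0)^{2q}\le C+C\sum_\theta\theta^{-1/5}\,\theta^{1-6q}\le C.$$

With (7.4) and the Cauchy–Schwarz inequality, we get $\int_{B_{2L}}u(\cdot,0)^{2p}\ge c$. Since $\int u\le M$ and $2p<1$, it follows that $u(\cdot,0)\ge c$ on a set of measure $c$. This is (7.1). ∎

*Proof of Theorem 1.1.* On every bounded part of the interval of existence, the hypotheses of Proposition 2.1 hold with some $M$. So the solution is global.

Now let $\inf_t\int_\Omega\Phi>0$. Duhamel's formula and the positivity of the heat kernel give $v\ge v_*>0$ for $t\ge1$, with $v_*$ independent of the data. For $t\ge1$ we then have
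$$\frac d{dt}\int_\Omega u\le-v_*\int_\Omega u+C,\qquad\frac d{dt}\int_\Omega(u+v)+\int_\Omega(u+v)\le\int_\Omega u+C.$$
So for all large $T$, Proposition 2.1 applies with $\tau_0=1$ and with $M$ independent of the data. It bounds $u$ and $\nabla\ln v$. Together with the bound for $\int_\Omega v$, this also bounds $v$ in $W^{1,\infty}(\Omega)$. ∎
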